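# The diameter of a Gaussian cloud in any norm and any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest distance between $n$ independent Gaussian vectors. The norm, the covariance and the dimension are arbitrary and may depend on $n$. We prove that there are exactly two regimes: either the number of large distances is asymptotically Poisson, or the chord joining the two extreme points of the cloud in some deterministic direction competes with the diameter. For a fixed Gaussian measure on a separable Banach space, we deduce the form of every subsequential limit law and a necessary and sufficient condition for a Gumbel limit. For the Euclidean norm we find the limit laws and their normalizations for every sequence of covariances. For any norm in fixed dimension we make the Gumbel criterion and its centering explicit. The main tool is a dimension-free inverse theorem for the mutual information of two Gaussian vectors whose sum lies in a rare set.

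AMS Classification (2020): 60D05 60F05 60G15 60G70

## 1 Introduction

Let $X_1,X_2,\dots$ be independent copies of a nonzero centered Gaussian vector $X$ in a separable Banach space. Our subject is the behavior, as $n\to\infty$, of the diameter
$$M_n=\max_{1\le i<j\le n}\|X_i-X_j\| .$$
Write $\bar\Phi=1-\Phi$ for the standard normal tail and define $a=a_n\sim\sqrt{2\log n}$ by $n\bar\Phi(a)=1$.

For standard normal real variables, $a(M_n-2a)$ tends to a sum of two independent Gumbel variables. In Euclidean dimension at least two, Matthews and Rukhin [14] found a single Gumbel variable instead. Their theorem was extended to other spherical laws in [10] and by Jammalamadaka and Janson [11], who asked about non-spherical laws and other norms.

Demichel, Fermín and Soulier [3] treated elliptical vectors in the Euclidean norm and spherical vectors in the $l^q$ norms. In the Euclidean case they obtained a Gumbel law when the top eigenvalue is multiple. When it is simple, and for $q\ne2$, large vectors are localized near finitely many directions, and the limit is a maximum over pairs of Poisson points. A similar alternative holds for uniform points in ellipsoids [16, 9]. These proofs use local expansions in a fixed dimension.

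When the dimension $d$ grows, Gumbel limits are known for i.i.d. coordinates if $\log n$ is smaller than a suitable power of $d$ [17, 8, 7], and for some dependent coordinates [18]. Heiny, Jiang, Pham and Qi [7] also found non-Gumbel limits when the fourth moment of the coordinates diverges.

We prove that, for Gaussian vectors, the localization found in [3] is the only obstruction to Poisson behavior, in every norm and every dimension. It is detected by the expected number of distances above the median of $M_n$. This number is always $O(a)$, and it is of order $a$ exactly when there is localization.

The order $a$ has a simple origin. On the line, the midpoint of two distant points still fluctuates at scale one. Both points are typical extremes only if the midpoint is $O(1/a)$, so a typical sample sees only a fraction $1/a$ of the first moment. The difficulty is to show that so small a fraction forces the existence of a preferred direction.

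Section 2 proves the inverse theorem which produces this direction. Section 3 contains the main results, Theorems 3.1 and 3.5. Section 4 solves the Euclidean case for arbitrary covariances, and Section 5 treats arbitrary norms in fixed dimension. Section 6 states what remains open, and Section 7 collects the proofs of the technical lemmas.

**Notation.** Let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$, $d\le\infty$, and let $Z,Z_1,Z_2,\dots$ be independent with law $\gamma$. We realize $X_i$ as the image of $Z_i$ under a map $z\mapsto\sum_k z_ke_k$, and put
$$N(z)=\Big\|\sum_k z_ke_k\Big\|,\qquad \sigma=\sup_{|z|\le1}N(z),$$
where $|\cdot|$ is the $l^2$ norm. For a pair of points we write
$$x=Z_1,\quad y=-Z_2,\quad D=(x+y)/\sqrt2,\quad S=(x-y)/\sqrt2 .$$
Letters $G$ denote standard normal variables and $\varphi$ is their density. We set $\Psi=-\log\bar\Phi$ and $h=\Psi'$. Recall that $0\le\Psi''\le1$, that $s\le h(s)\le s+1/s$ for $s>0$, and that $n^2\bar\Phi(\sqrt2a)\sim\sqrt\pi\,a$.

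We use the following classical facts [2]. They hold for $d=\infty$, with gradients and Lipschitz constants taken along $l^2$.

- **(G1)** If $w$ is 1-Lipschitz and $\gamma(w\le s)\ge\Phi(k)$, then $\gamma(w\le s+r)\ge\Phi(k+r)$ for $r\ge0$ (isoperimetry). For any Borel set $B$, the map $x\mapsto\Phi^{-1}(\gamma(B-x))$ is 1-Lipschitz [12].
- **(G2)** $\Phi^{-1}\circ\gamma$ is concave under Minkowski combinations of convex sets (Ehrhard). Hence, if $F$ is the distribution function of a convex function of $Z$, then $\Phi^{-1}\circ F$ and $\log F$ are concave, and the median is at most the mean [13].
- **(G3)** $\operatorname{Var}_\gamma f\le\int|\nabla f|^2d\gamma$. For a probability density $f$, $\int f\log f\,d\gamma\le\frac12\int|\nabla\log f|^2f\,d\gamma$.

## 2 Localization in a rare set

Let $B$ be a Borel set with $\gamma(B)=\bar\Phi(r)$. Let $(Y,Y')$ have law $\gamma\otimes\gamma$ conditioned on $(Y+Y')/\sqrt2\in B$. Denote by $I(B)$ the mutual information of $Y$ and $Y'$.

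**Theorem 2.1.** *For every $C_0$ there is $C_1$, independent of the dimension, with the following property. If $r\ge C_1$ and $I(B)\le\log r+C_0$, then some unit vector $t$ satisfies*
$$\gamma\big(B\cap\{z:\langle t,z\rangle\ge r-C_1/r\}\big)\ge\gamma(B)/C_1 .$$

**Comments.** A half-space has $I(B)=\log r+O(1)$, so the theorem describes the sets which are within a constant of this value. Related stability results for noise stability are in [15, 4]. As in [4], we compare a set with a half-space through its barycenter. Step 3 below is a discrete version of the analysis of the log-Sobolev deficit in [6].

### Proof of Theorem 2.1

The following lemma is a consequence of isoperimetry. Part (a) is a relative of the improved Markov inequality of [5].

**Lemma 2.2.** *Let $w$ be 1-Lipschitz and $s,k\ge1$. There is an absolute constant $c>0$ such that:*

*(a) if $\gamma(w\le s)\ge\bar\Phi(k)$, then $\int\bar\Phi(w)\,d\gamma\ge c\,k\,e^{-|k-s|}\bar\Phi(k)\bar\Phi(s)$;*

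*(b) if $\gamma(w<s)\le\bar\Phi(k)$, then $\int_{w<s}\bar\Phi(w)\,d\gamma\le\bar\Phi((s+k)/\sqrt2)$.*

In the proof of the theorem, $r$ is large and constants depend only on $C_0$. Put $p=\gamma(B)$ and $q(x)=\gamma(\sqrt2B-x)=\bar\Phi(w(x))$. Then $w$ is 1-Lipschitz, and $Y$ has density $q/p$ with respect to $\gamma$. Abbreviate $w=w(Y)$ and $w'=w(Y')$.

*Step 1: the size of $w$.* We have $I(B)=\mathbb E\iota$, where $\iota=\Psi(w)+\Psi(w')-\Psi(r)$. Since $\mathbb Ee^{-\iota}\le1$, it follows that $\mathbb E|\iota|=O(\log r)$.

Given $Y+Y'$, the vector $(Y-Y')/\sqrt2$ has law $\gamma$, and $w-w'$ is an odd $\sqrt2$-Lipschitz function of it. Thus $\mathbb E(w-w')^2\le2$. The number $\Psi^{-1}((\Psi(r)+\iota)/2)$ lies between $w$ and $w'$, and it is within $1$ of $r/\sqrt2$ when $|\iota|\le r$. Hence
$$\mathbb P(|w-r/\sqrt2|>R+1)\le 2/R^2+O(r^{-1}\log r).\tag{2.1}$$

*Step 2: a lower bound on $w+w'$.* Fix $R$ and let $\mathcal J$ be the interval with center $r/\sqrt2$ and radius $R+1$. Since $\int q\,d\gamma=\bar\Phi(r)$, Lemma 2.2(a) gives a constant $C_R$ such that
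$$\gamma(w\le s)\le\bar\Phi(\sqrt2r-s-C_R/r),\qquad s\in\mathcal J .$$
So, under $\gamma$, the variable equal to $w$ on $\{w\in\mathcal J\}$ and to $+\infty$ elsewhere stochastically dominates $\sqrt2r-C_R/r-G$. The law of $(Y,Y')$ is at most $p^{-1}\gamma\otimes\gamma$. Therefore, for $z\ge2C_R$,
$$\mathbb P\big(w,w'\in\mathcal J,\ w+w'\le\sqrt2r-z/r\big)\le p^{-1}\bar\Phi\Big(r+\frac{z-2C_R}{\sqrt2r}\Big)\le e^{-(z-2C_R)/\sqrt2}.\tag{2.2}$$

*Step 3: splitting the information.* Let $b(x)=\mathbb E[Y'\mid Y=x]=\nabla\log q(x)$. For a unit vector $t$,
$$\mathbb E[(\langle t,Y'\rangle-w)_+\mid Y]\le\bar\Phi(w)^{-1}\int(s-w)_+\varphi(s)\,ds=h(w)-w.$$
Consequently
$$\mathbb E[(w-\langle t,Y'\rangle)_+\mid Y]\le h(w)-\langle t,b(Y)\rangle .\tag{2.3}$$
In particular $|b(Y)|\le h(w)$.

Realize $Y=(\zeta_1+\zeta_2)/\sqrt2$ and $Y'=(\zeta_3+\zeta_4)/\sqrt2$, where $(\zeta_i)$ has law $\gamma^{\otimes4}$ conditioned on $\frac12\sum\zeta_i\in B$. The $\zeta_i$ are exchangeable. Let $H_1$ and $H_2$ be the entropies of $\zeta_1$ and $(\zeta_1,\zeta_2)$ relative to the standard Gaussian measures. Put
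$$b_1(\zeta_1)=\mathbb E[b(Y)\mid\zeta_1],\qquad J_1=\mathbb E|b_1(\zeta_1)|^2,\qquad J_2=\mathbb E|b(Y)|^2 .$$
Apply (G3) to the law of $\zeta_1$ and to the conditional law of $\zeta_2$ given $\zeta_1$. This gives $H_1\le J_1/4$ and $H_2-H_1\le J_2/4$. With $\delta=J_2/2-H_2$, we get $J_2/4-H_1\le\delta$, and so
$$\mathbb E|b(Y)-b_1(\zeta_1)|^2=J_2-J_1\le4\delta,\qquad H_2-2H_1\le\delta .\tag{2.4}$$

Since $H_2=\Psi(r)-\mathbb E\Psi(w)$,
$$I(B)=\mathbb E\big[\Psi(w)-\tfrac12h(w)^2\big]+\tfrac12\mathbb E\big[h(w)^2-|b(Y)|^2\big]+\delta .$$
The function $\Psi(s)-h(s)^2/2$ is nonnegative, being the entropy of the law of $G$ given $G>s$ relative to $\mathcal N(h(s),1)$. It is at least $\log s-1$ for $s\ge1$. By (2.1) with $R=r/10$, the first expectation is thus at least $\log r-2$. The other two terms are nonnegative, so
$$\mathbb E\big[h(w)^2-|b(Y)|^2\big]\le2(C_0+2),\qquad\delta\le C_0+2.\tag{2.5}$$

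*Step 4: the direction.* By (2.4) and exchangeability, $b(Y)$, $b(Y')$ and $b_1(\zeta_2)$ are all within $6\sqrt\delta$ of $b_1(\zeta_1)$ in $L^2$. Using (2.1), (2.2) and (2.5), choose $R$ so that the following event $\mathcal G$ has probability at least $0.9$:

- $w,w'\ge r/2$ and $w+w'\ge\sqrt2r-R/r$;
- $h(w)^2-|b(Y)|^2\le R$ and $h(w')^2-|b(Y')|^2\le R$;
- $b(Y)$, $b(Y')$ and $b_1(\zeta_2)$ are within distance $R$ of $b_1(\zeta_1)$.

The event $\{\mathbb P(\mathcal G\mid\zeta_1)\ge\frac12,\ |b_1(\zeta_1)-b_1(\zeta_2)|\le R\}$ has probability at least $\frac12$. The mutual information of $\zeta_1$ and $\zeta_2$ is $H_2-2H_1\le\delta$. By the data processing inequality, this event has probability at least $e^{-2\delta}/4$ under the product of the marginals. Fixing a suitable value of $\zeta_2$, we obtain a deterministic vector $b^*$ with
$$\mathbb P\big(\mathcal G,\ |b_1(\zeta_1)-b^*|\le R\big)\ge 4c,\qquad c=e^{-2(C_0+2)}/32 .$$

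On this last event, $b(Y)$ and $b(Y')$ have length at least $r/3$ and are within $2R$ of $b^*$. Put $t=b^*/|b^*|$. Then $\langle t,b(Y)\rangle>0$ and $\langle t,b(Y)\rangle^2\ge h(w)^2-R-4R^2$. Hence $h(w)-\langle t,b(Y)\rangle\le R'/r$ for a constant $R'$, and likewise for $Y'$. By (2.3) and Markov's inequality,
$$\mathbb P\Big(h(w)-\langle t,b(Y)\rangle\le\frac{R'}r,\ \langle t,Y'\rangle<w-\frac{R'}{cr}\Big)\le c.$$
The same holds with $Y$ and $Y'$ exchanged. Thus $\langle t,Y+Y'\rangle\ge\sqrt2r-(R+2R'/c)/r$ with probability at least $2c$. ∎

## 3 The diameter in an arbitrary norm

Let $K_n(u)$ be the number of pairs at distance greater than $u$, and let
$$\mu_n(u)=\mathbb EK_n(u)=\binom n2\mathbb P(\sqrt2\|X\|>u).$$
For a unit vector $t$, let $\Delta_n(t)=\|X_i-X_j\|$, where $i$ maximizes and $j$ minimizes $\langle t,Z_\cdot\rangle$ over the sample.

### 3.1 Poisson behavior or localization

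**Theorem 3.1.** *Let the space, the norm and the law of $X$ depend arbitrarily on $n$. Let $u_n$ satisfy $\liminf\mathbb P(M_n\le u_n)>0$. Then $\mu_n(u_n)=O(\sqrt{\log n})$, and the following are equivalent.*

*(i) $\sup_t\mathbb P(\Delta_n(t)>u_n)\to0$.*

*(ii) $\mu_n(u_n)=o(\sqrt{\log n})$.*

*(iii) With probability tending to one, the pairs at distance greater than $u_n$ are disjoint.*

*(iv) The total variation distance from the law of $K_n(u_n)$ to the set of Poisson laws tends to zero.*

**Comments.** The mean $\mu_n(u_n)$ may diverge while (iv) holds, as was observed in [11]. The Poisson parameter is the truncated mean $\Lambda(1)$ defined below. Truncation goes back to [14, 11]. We truncate the expected number of neighbors of a point, because this quantity is controlled by (G1) and (G2) in every norm.

#### Proof of Theorem 3.1

For a symmetric Borel set $A=A_n$, call $\{i,j\}$ an *edge* if $(Z_i-Z_j)/\sqrt2\in A$. Let $K$ be the number of edges and $\mu=\mathbb EK$. Define
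$$\deg(x)=n\gamma(\sqrt2A-x)=n\bar\Phi(w(x)),\qquad m(\delta)=n\gamma(\deg>\delta).$$
Let $K(\delta)$ count the edges whose two ends have $\deg\le\delta$, and put $\Lambda(\delta)=\mathbb EK(\delta)$. Conditioning on the common end of two adjacent edges gives
$$\mathbb EK(\delta)^2\le\Lambda(\delta)^2+(1+2\delta)\Lambda(\delta).\tag{3.1}$$
The next two lemmas hold for arbitrary symmetric sets $A_n$.

**Lemma 3.2.** *If $\mu=o(a)$, then $m(\delta)\to0$ and $\Lambda(\delta)-\Lambda(1)\to0$ for each $\delta>0$. Moreover, $K$ is asymptotically Poisson with mean $\Lambda(1)$, in total variation. If $\Lambda(1)\to c<\infty$, the number of edges among $\lfloor kn\rfloor$ points is asymptotically Poisson with mean $k^2c$, for each $k>0$.*

**Lemma 3.3.** *If $\liminf\mathbb P(K=0)>0$, then $\Lambda(\delta)=O(1)$ for each $\delta$, and $\mu=O(a)$. If also $\mu/a\to\kappa>0$, there is $C$ such that, for each $\delta>0$ and $M\ge C$ and all large $n$,*
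$$C^{-1}\le\delta\,m(\delta)\le C,\qquad C^{-1}\log M\le\Lambda(M)\le C\log M .$$

From now on $A=\{z:\sqrt2N(z)>u_n\}$. Put
$$H(t,R)=\{z:|\langle t,z\rangle|\ge\sqrt2a-R/a\}.$$

**Lemma 3.4.** *Assume $\liminf\mathbb P(K=0)>0$. For each $\varepsilon>0$ there is $R$ such that, for large $n$, every Borel set $A'\subset A$ with $\gamma(A')\ge\varepsilon a/n^2$ satisfies $\gamma(A'\cap H(t,R))\ge a/(Rn^2)$ for some unit vector $t$.*

*Proof.* The function $w$ is even and 1-Lipschitz. It is concave by (G2), because the complement of $A$ is convex. For $z\in A$ put
$$g_z(S)=w((z+S)/\sqrt2),\qquad\vartheta(z)=\mathbb P(g_z(S)\ge a,\ g_z(-S)\ge a).$$
Then $\binom n2\int_A\vartheta\,d\gamma=\Lambda(1)=O(1)$. For a large constant $C$, the set $B=\{z\in A':\vartheta(z)\le C/a\}$ therefore has measure at least $\varepsilon a/(2n^2)$.

Let $z\in B$ and let $m_z$ be the median of $g_z$. If $m_z\ge a$, then (G1) gives $\vartheta(z)\ge2\Phi(\sqrt2(m_z-a))-1$. So $m_z\le a+O(1/a)$ in all cases. By concavity $\mathbb Eg_z\le m_z$, and by (G3) $\operatorname{Var}g_z\le\frac12$. Since $\Psi''\le1$,
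$$\mathbb E\Psi(g_z)\le\Psi(\mathbb Eg_z)+\tfrac14\le\log n+O(1).$$

Mutual information is at most the entropy relative to any product probability measure. Take both factors equal to $p^{-1}\bar\Phi(w)\gamma$, where $p=\gamma(A)=O(a/n^2)$. This gives
$$I(B)\le-\log\gamma(B)+2\log p+2\log n+O(1)\le\log a+O(1).$$
Finally $\gamma(B)\asymp a/n^2$, so $\gamma(B)=\bar\Phi(r)$ with $r=\sqrt2a+O(1/a)$. Theorem 2.1 applies. ∎

*Proof of Theorem 3.1.* The bound on $\mu$ is in Lemma 3.3.

Assume (ii). Then (iv) follows from Lemma 3.2. Two adjacent edges exist with probability at most $m(\delta)+\delta\Lambda(1)$ for $\delta\le1$, which gives (iii). Also,
$$\mathbb P(\Delta_n(t)>u_n)\le\Phi(a-R/a)^n+m(\delta)+\delta\,n\bar\Phi(a-R/a).$$
Letting $n\to\infty$, then $\delta\to0$, then $R\to\infty$ gives (i).

If (ii) fails, pass to a subsequence with $\mu/a\to\kappa>0$. Take $t$ and $R$ from Lemma 3.4 with $A'=A$. Then $\mathbb P(\Delta_n(t)>u_n)$ is at least
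$$\binom n2\gamma(A\cap H(t,R))\;\mathbb P(|\langle t,S\rangle|\le1/a)\;\big(1-2\bar\Phi(a-(R+1)/a)\big)^{n-2}.$$
This is bounded away from zero, so (i) fails.

By Lemma 3.3, $m(1)$ is bounded below. With probability bounded below, the first half of the sample thus contains a point with $\deg>1$ which has two neighbors in the second half. So (iii) fails.

If (iv) held, the Poisson parameters would be bounded by some $\lambda$. Since $K(M)\le K$ and $K(M)$ is bounded in $L^2$, we would have $\limsup\Lambda(M)\le\lambda$ for every $M$. This contradicts Lemma 3.3. ∎

### 3.2 Case of a fixed distribution

Below, $\Gamma$ is a standard Gumbel variable. Sequences such as $(\Gamma_i^\pm)_i$ are the points, in decreasing order, of Poisson processes with intensity $e^{-s}ds$.

**Theorem 3.5.** *Let $X$ be a fixed nonzero centered Gaussian vector in a separable Banach space, and let $u_n$ be the median of $M_n$. Then $a_n(M_n-u_n)/\sigma$ is tight, and each subsequential limit has the law of*
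$$\max\Big\{\Gamma+\log c_0,\ \sup_l\,\sup_{i,j\ge1}\big(\Gamma^+_{l,i}+\Gamma^-_{l,j}+\xi_{l,i,j}\big)\Big\}.\tag{3.2}$$
*Here $c_0\ge0$, the index $l$ runs over an at most countable set, and the arrays $(\xi_{l,i,j})_{i,j}$ are separately exchangeable with values in $[-\infty,\infty)$. The variable $\Gamma$, the processes and the arrays are independent.*

*Each such limit either has distribution function $2^{-e^{-z}}$, or has an upper tail of exact order $ze^{-z}$. The sequence $M_n$ has a Gumbel limit under some affine normalization if and only if conditions (i)–(iv) hold.*

**Comments.**

- Thus the two kinds of limits found in [3] are the building blocks for every norm. Each index $l$ corresponds to a direction of localization.
- By Lemma 3.4, a Gumbel limit holds as soon as $\sup_t\gamma(A\cap H(t,R))=o(a/n^2)$ for every $R$. This can be checked without knowing the tail of $\|X\|$, as the following example shows.

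**Example.** Let $X$ be a continuous stationary Gaussian process on $[0,1]$, with correlation in $(-1,1)$ at nonzero lags. Then its diameter in the uniform norm is asymptotically Gumbel, with no further condition on the covariance.

Indeed, cut $[0,1]$ into $J$ equal intervals and write $A=\bigcup A_j$ accordingly. We have $u_n\sim2\sigma a$ by Lemma 3.6 below. By Gaussian concentration, non-adjacent $A_j$ intersect in measure $o(n^{-2})$. Stationarity then gives $\gamma(A_j)\le2\gamma(A)/J+o(n^{-2})$. Likewise, $\gamma(A_j\cap H(t,R))=o(n^{-2})$ unless $\langle t,Z\rangle$ has absolute correlation above $1-\varepsilon$ with some value of $X$ in the $j$th interval. For small $\varepsilon$ this happens for at most two indices $j$. Hence $\gamma(A\cap H(t,R))\le4\gamma(A)/J+o(n^{-2})$, and $J$ is arbitrary.

#### Proof of Theorem 3.5

Take $\sigma=1$. Changing the sample size by a constant factor amounts to a shift.

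**Lemma 3.6.** *We have $M_n/a\to2$ in probability. If $n'/n\to k\in(0,\infty)$ and $\eta>0$, there is a coupling under which $\mathbb P\big(M_{n'}\ge M_n+(2\log k-\eta)/a\big)\to1$.*

*Step 1: tightness and tails.* Refine any given subsequence so that $\mu/a\to\kappa$ and the distribution functions of $a(M_n-u_n)$ converge vaguely to $F$. Apply Lemma 3.6 in both directions. At continuity points of $F$,
$$F(z)=\lim\mathbb P(M_{\lfloor kn\rfloor}\le u_n),\qquad k=e^{-z/2}.\tag{3.3}$$
If $\kappa=0$, Lemma 3.2 gives $F(z)=2^{-k^2}=2^{-e^{-z}}$.

Suppose $\kappa>0$ and $k$ is small. Among $\lfloor kn\rfloor$ points, count the edges whose ends have $\deg\le1/k$. By Lemma 3.3 their mean number is $\lambda\sim k^2\Lambda(1/k)\asymp k^2\log(1/k)$. As in (3.1), the second moment is at most $\lambda^2+3\lambda$. Hence
$$\frac{\lambda}{\lambda+3}\le\mathbb P(M_{\lfloor kn\rfloor}>u_n)\le\lambda+k\,m(1/k)\le\lambda+Ck^2 ,$$
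so $1-F(z)\asymp ze^{-z}$ as $z\to\infty$. For large $k$, splitting the sample into blocks gives $F(z)\le2^{-\lfloor k\rfloor}$.

This proves tightness and the alternative on tails. No Gumbel law has a tail of order $ze^{-z}$, so the last assertion follows by convergence of types. It remains to prove (3.2).

*Step 2: the directions.* We use a concentration-compactness argument. Call $n^2\gamma(B)/a$ the mass of a set $B$. Given $\varepsilon$, apply Lemma 3.4 repeatedly, each time removing the resulting set $H(t,R)$ from what is left of $A$. Each step removes mass at least $1/R$. After boundedly many steps, the remaining mass is below $\varepsilon$. Doing this for $\varepsilon=1,\frac12,\dots$ gives countably many sequences $t^l=(t^l_n)$.

Along a subsequence, $a\min_\pm|t^l\pm t^{l'}|$ converges in $[0,\infty]$ for all $l,l'$. If the limit is finite, the mass of $H(t^{l'},R)\setminus H(t^l,R')$ vanishes as $n\to\infty$ and then $R'\to\infty$; this is seen by conditioning on $\langle t^{l'},Z\rangle$. We may therefore keep one sequence from each class. Then:

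- the half-spaces $V_l^\pm(R)=\{\pm\langle t^l,\cdot\rangle\ge a-R/a\}$ have pairwise intersections of measure $o(1/n)$;
- for any $R_n\to\infty$, the set $A'=A\setminus\bigcup_{l\le R_n}H(t^l,R_n)$ has mass $o(1)$.

*Step 3: the localized edges.* Let $x_i^\perp,y_j^\perp$, $i,j\ge1$, be independent standard Gaussian vectors orthogonal to $t^l$. Along a further subsequence, the arrays
$$a\big(N(2at^l+x_i^\perp+y_j^\perp)-u_n\big)$$
converge in law in $[-\infty,\infty]^{\mathbb N\times\mathbb N}$ to separately exchangeable arrays $\xi_l$.

The function $s\mapsto N(st^l+x_i^\perp+y_j^\perp)$ is convex, 1-Lipschitz and $O_P(1)$ at zero. Since $u_n\sim2a$, its slope is $1-o_P(1)$ on $[2a-1,2a+1]$ whenever its value at $2a$ exceeds $u_n-1$. So replacing $2a$ by $2a+s/a$ adds $s$ to the limit, locally uniformly in $s$.

Among $\lfloor kn\rfloor$ points, those in the sets $V_l^\pm(R)$, $l\le R$, form asymptotically independent Poisson processes. Their coordinates along $\pm t^l$ are asymptotically $a+(\Gamma_{l,i}^\pm+\log k)/a$, and their orthogonal parts are independent standard Gaussian. Let $\mathcal C(R)$ be the event that an edge joins $V_l^+(R)$ to $V_l^-(R)$ for some $l\le R$. Then $\mathbb P(\mathcal C(R))$ converges, and as $R\to\infty$ its limit increases to
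$$\pi(k)=\mathbb P\Big(\sup_{l,i,j}(\Gamma^+_{l,i}+\Gamma^-_{l,j}+\xi_{l,i,j})>-2\log k\Big).$$

*Step 4: the other edges.* Choose $R_n\to\infty$ so slowly that $\mathbb P(\mathcal C(3R_n))\to\pi(k)$ for a countable dense set of $k$ satisfying (3.3). Outside an event of probability $O(R_ne^{-R_n})$, every point has $|\langle t^l,Z_i\rangle|\le a+R_n/a$ for all $l\le R_n$. In that case, an edge which is not an $A'$-edge forces $\mathcal C(3R_n)$.

By Lemma 3.2, along a subsequence, the number of $A'$-edges is asymptotically Poisson with mean $c_0k^2$ for some $c_0\le\log2$. It is asymptotically independent of $\mathcal C(R)$ for fixed $R$. To see this, replace each point in $V=\bigcup_{l\le R}(V_l^+(R)\cup V_l^-(R))$ by a fresh point with law $\gamma(\cdot\mid V^c)$. The new sample is independent of $\mathcal C(R)$. The $O_P(1)$ points removed or added have degree $o_P(1)$ relative to $A'$, so the $A'$-edges are unchanged with probability tending to one.

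Thus $F(z)=e^{-c_0k^2}(1-\pi(k))$, which is (3.2). Tightness excludes the value $+\infty$ for the arrays. ∎

## 4 The Euclidean diameter for an arbitrary covariance

Let the norm be Hilbertian, so that $N(z)^2=\sum\lambda_kz_k^2$. The eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ are summable and depend arbitrarily on $n$. Define $\theta\in(0,1/\lambda_1)$ by
$$\sum_{k\ge1}\big(v_k-\log(1+v_k)\big)=4\log n,\qquad v_k=\frac{\theta\lambda_k}{1-\theta\lambda_k},$$
and set
$$\rho_k=\frac{v_k}{2+v_k},\qquad I=-\frac12\sum_{k\ge2}\log(1-\rho_k^2),\qquad Q_n=\sum_{k\ge2}\Big(\frac{\lambda_k}{\lambda_1-\lambda_k}\Big)^2\in[0,\infty].$$

### 4.1 Case $Q_n\to\infty$

Recall that $\operatorname{erf}(s)=\mathbb P(|G|\le\sqrt2s)$.

**Theorem 4.1.** *Assume $Q_n\to\infty$, and define $u_n$ by $\mu_n(u_n)\operatorname{erf}(I/2a)=1$. Then $\theta(M_n^2-u_n^2)/4$ converges in law to a standard Gumbel variable.*

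**Comments.** The diameter thus behaves as the maximum of $\operatorname{erf}(I/2a)\binom n2$ independent distances. For the identity covariance, the theorem covers every sequence of dimensions $d_n\ge2$. The factor $\operatorname{erf}(I/2a)$ then passes from $0$ to $1$ at the scale $d_n\sim c\sqrt{\log n}/\log\log n$, where it tends to $\operatorname{erf}(c/(8\sqrt2))$.

### 4.2 Case $Q_n$ bounded

Introduce the logarithm of Mehler's kernel,
$$\chi(\rho;g,g')=-\frac12\log(1-\rho^2)+\frac{2\rho gg'-\rho^2(g^2+g'^2)}{2(1-\rho^2)} .$$

**Theorem 4.2.** *Assume that $Q_n$ is bounded, and that*
$$\frac{\lambda_k}{2\lambda_1-\lambda_k}\to\bar\rho_k\quad(k\ge2),\qquad\sum_{k\ge2}\Big(\frac{\lambda_k}{2\lambda_1-\lambda_k}\Big)^2\to\beta^2+\sum_{k\ge2}\bar\rho_k^2 .$$
*Then $\theta M_n^2/4-a^2+\frac12-\frac12\sum_{k\ge2}\log(1+v_k)$ converges in law to*
$$\sup_{i,j\ge1}\Big\{\Gamma_i^++\Gamma_j^-+\sum_{k\ge2}\chi(\bar\rho_k;G^+_{i,k},G^-_{j,k})+\beta G_{i,j}-\frac{\beta^2}2\Big\},\tag{4.1}$$
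*where the two Poisson processes and all the normal variables are independent. This law has an upper tail of order $ze^{-z}$.*

**Comments.** Every sequence of covariances has a subsequence covered by one of the two theorems. Hence the Euclidean diameter is asymptotically Gumbel if and only if $Q_n\to\infty$. For a fixed matrix, (4.1) is the law of [3, Theorem 3.1] up to a shift. The term $\beta G_{i,j}$ comes from many small eigenvalues. An analogous term appears, for a different model, in [7].

### 4.3 Proof of Theorems 4.1 and 4.2

We tilt the law of a pair. Define
$$L(x,y)=\frac\theta4N(x+y)^2-\frac12\sum\log(1+v_k),\qquad\ell(x)=\frac12\sum\big(\rho_kx_k^2+\log(1-\rho_k)\big).$$
Under the probability measure $\mathbb P^*=e^L\gamma\otimes\gamma$, the variables $g_k=D_k/\sqrt{1+v_k}$ and $S_k$ are independent standard normal. The marginals of $\mathbb P^*$ are $e^\ell\gamma$. Under $\mathbb P^*$, $L$ has mean $2\log n$ and variance $s^2=\frac12\sum v_k^2$.

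Write $\rho$ for the diagonal operator $(\rho_k)$, and put $I^*=I-\frac12\log(1-\rho_1^2)$ and $J=2+I$. Direct computation gives
$$\ell(x)-\ell(y)=\langle\rho D,S\rangle,\qquad L-\ell(x)-\ell(y)=I^*+\frac12\sum\rho_k(g_k^2-S_k^2).\tag{4.2}$$
The contribution of coordinate $k$ to the last expression is $\chi(\rho_k;x_k\sqrt{1-\rho_k},y_k\sqrt{1-\rho_k})$.

We have $v_k-\log(1+v_k)\asymp\rho_kv_k=\rho_k^2(2+v_k)$ and $\sum\rho_k^2\le2J$. It follows that $a^2/J\lesssim2+v_1\lesssim a^2$ and $\max(a,a^2/\sqrt J)\lesssim s\lesssim a^2$. Therefore
$$\log s=2\log a+O(\log J),\qquad I^*-I=\log a+O(\log J).\tag{4.3}$$

Next, $I\le\frac18\sum_{k\ge2}v_k^2\le Q_n/8$. Conversely, if $I$ is bounded, then $\sum_{k\ge2}v_k^2$ is bounded, $v_1\sim2a^2$, $s\sim v_1/\sqrt2$ and $\theta\lambda_1\to1$. Since $\lambda_k/(\lambda_1-\lambda_k)=v_k(1+v_1)/(v_1-v_k)$, the sequence $Q_n$ is then bounded. So $Q_n\to\infty$ if and only if $I\to\infty$.

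Put $\ell_0=\log n-\log s$ and $W=2\ell_0-\ell(x)-\ell(y)$.

**Lemma 4.3.** *If $\tau=2\log n+O(\log a)$, then $\mathbb P(L>\tau)\asymp e^{-\tau}/s$. Suppose the edges are the pairs with $L>\tau$, where $\tau$ is such that $\mu\asymp\max(1,a/J)$. Let $\nu$ be the law of $(x,y)$ given $L>\tau$. Then:*

*(a) $\mathbb P(L>\tau+z)/\mathbb P(L>\tau)\to e^{-z}$ for every $z$;*

*(b) $n\gamma(\ell>\ell_0+r)\le Ce^{-r}$ for $r\ge0$, and $\deg(x)\le C\mu e^{\ell(x)-\ell_0}/(1+|\rho x|)$;*

*(c) $\mathbb E_\nu(W-I)^2\le CJ$ and $\mathbb E_\nu\big||\rho D|^2-2a^2\big|\le C(J+\log a)$.*

By (4.2), the event that $\ell(x)$ and $\ell(y)$ are both at most $\ell_0+r$ is
$$\mathcal W(r)=\{|\langle\rho D,S\rangle|\le W+2r\}.$$
Let $e=\rho D/|\rho D|$, and write $S=Ge+S^\perp$ and $b=\langle\rho e,S^\perp\rangle$. Under $\nu$, $G$ is independent of $(D,S^\perp)$ and $\mathbb E_\nu b^2\le1$. Moreover
$$W=W_0-bG-\tfrac12\langle\rho e,e\rangle G^2,$$
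where $W_0$ depends only on $(D,S^\perp)$ and $\mathbb E_\nu(W_0-I)^2\le CJ$.

Suppose $I=O(a)$. By (c), the event $\mathcal G=\{|\rho D|\ge a,\ |b|\le a/2\}$ fails with $\nu$-probability $O((J+\log a)/a^2)=o(J/a)$. On $\mathcal G\cap\mathcal W(r)$,
$$a|G|\le W+2r\le2(W_0+2r).\tag{4.4}$$

*Proof of Theorem 4.1.* Fix $z$, and let $\tau$ be the level of $L$ corresponding to $u_n$, increased by $z$. By (a), $\mu\sim e^{-z}/\operatorname{erf}(I/2a)=o(a)$. By Lemma 3.2 it suffices to prove $\Lambda(1)\sim\mu\operatorname{erf}(I/2a)$. Passing to subsequences, assume that $I/a\to\infty$ or $I=O(a)$. We claim that, for $|\varepsilon|<\frac12$,
$$\nu(\mathcal W(\varepsilon I))\sim\operatorname{erf}\big((1+2\varepsilon)I/2a\big).\tag{4.5}$$

If $I/a\to\infty$, both sides tend to one by (c). If $I=O(a)$, then $|\rho D|/a\to\sqrt2$, $W_0/I\to1$ and $b/a\to0$ in probability. Given $(D,S^\perp)$, the event $\mathcal W(\varepsilon I)$ thus confines $G$ to an interval with endpoints $\pm(1+2\varepsilon+o_P(1))I/(\sqrt2a)$. By (4.4), its conditional probability on $\mathcal G$ is at most $C(W_0+2\varepsilon I)_+/a$. After division by $I/a$, this bound is uniformly integrable, and (4.5) follows.

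For $\varepsilon>0$, part (b) gives
$$\Lambda(1)\le\mu\,\nu(\mathcal W(\varepsilon I))+Ce^{-\varepsilon I}.$$
For the lower bound, consider $\mathcal W(-\varepsilon I)$. If $I/a\to\infty$, then $\mu$ is bounded, and by (b) both degrees are at most one on this event. If $I=O(a)$, the same is true provided $|\rho x|,|\rho y|\ge a/2$. This holds on $\mathcal G\cap\{|\rho S|\le a/4\}$, whose complement has probability $o(J/a)$. In both cases $\Lambda(1)\ge(1-o(1))\mu\,\nu(\mathcal W(-\varepsilon I))$. Let $\varepsilon\to0$. ∎

*Proof of Theorem 4.2.* Here $I$ is bounded, and $\rho_k\sim\lambda_k/(2\lambda_1-\lambda_k)$ uniformly in $k\ge2$. Put $\ell_1=\ell_0-\frac12\log(\pi e)$. To a point $x$ attach the sign of $x_1$, the height $\ell(x)-\ell_1$, and the marks $G_k=x_k\sqrt{1-\rho_k}$, $k\ge2$.

Under $e^\ell\gamma$ the $G_k$, $k\ge1$, are independent standard normal, and
$$\ell=\tfrac14v_1G_1^2-\tfrac12\log(1+v_1/2)+\ell',$$
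where $\ell'$ depends only on the marks and has a bounded exponential moment. The expected number of sample points with height above $-R$ and $|\ell'|>\sqrt a$ is therefore $O(s\,e^{-c\sqrt a})=o(1)$.

If $|\ell'|\le\sqrt a$ and the height is bounded, then $G_1^2\to1$. Given the marks, the density of $\ell$ under $e^\ell\gamma$ is then equivalent to $2\varphi(1)/v_1$ for each sign. Since $2ne^{-\ell_1}\varphi(1)/v_1\to1$, the heights of the two signs converge to $(\Gamma_i^+)$ and $(\Gamma_j^-)$. Above any fixed height, the convergence holds in total variation, jointly with independent standard normal marks. Large heights are controlled by (b).

For two such points of equal signs, $S_1^2\to\infty$, so by (4.2) they do not contribute. For opposite signs, $S_1\to0$ and $g_1^2\to1$, and (4.2) gives
$$L-\tau_0=\Gamma_i^++\Gamma_j^-+\sum_{k\ge2}\chi(\rho_k;G^+_{i,k},G^-_{j,k})+o_P(1),\qquad\tau_0=2\ell_1+\tfrac12\log\tfrac{v_1}4+\tfrac12 .$$
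For $\rho$ bounded away from one,
$$\chi(\rho;g,g')=\rho gg'+\tfrac12\rho^2(1-g^2-g'^2)+O\big(\rho^3(1+g^2+g'^2)\big).$$
Also $\rho_k=O(k^{-1/2})$, and the products $G^+_{i,k}G^-_{j,k}$ are uncorrelated for distinct $(i,j)$. Lyapunov's theorem, applied to the large indices $k$, shows that the sums converge jointly to the array $\xi_{i,j}$ appearing in (4.1).

It remains to discard low points. At the level $\tau_0+z$ we have $\mu\asymp a$. By (b), all edges lie in $\mathcal W(r)$ except with probability $Ce^{-r}$. An edge in $\mathcal W(r)$ having an end with $\ell<\ell_0-R$ satisfies $W+2r\ge R$. By (4.4), the expected number of these edges is at most
$$C\,\mathbb E_\nu[W_0+2r;\ W_0+2r\ge R/2]+o(1)\le C_r/R+o(1).$$
Hence $\max L-\tau_0$ converges to (4.1). The stated centering follows from $2\log n=a^2+\log(2\pi a^2)+o(1)$, which gives $\tau_0+\frac12\log(1+v_1)=a^2-\frac12+o(1)$.

Finally, the pair $i=j=1$ gives a tail at least $cze^{-z}$. A first moment bound over the points below $z$ gives a tail at most $2e^{-z}+e^{-z}\mathbb E[e^{\xi_{1,1}}(z+\xi_{1,1})_+]=O(ze^{-z})$. ∎

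## 5 Arbitrary norms in fixed dimension

Let $X$ be a fixed nondegenerate Gaussian vector in $\mathbb R^d$, equipped with any norm. Let $d\omega$ be the uniform probability measure on the Euclidean unit sphere. Define
$$U(\omega)=a^2\Big(\frac{\sigma^2}{N(\omega)^2}-1\Big),\qquad\mathcal Z_n=\frac{\sqrt\pi\,a^{d-1}}{\Gamma(d/2)}\int e^{-U}d\omega,\qquad\mathcal E_n=\log\mathcal Z_n+\frac{\int Ue^{-U}d\omega}{\int e^{-U}d\omega}.$$

**Theorem 5.1.** *The diameter has a Gumbel limit if and only if $\mathbb P(\|X\|>r)/\mathbb P(\sigma|G|>r)\to\infty$ as $r\to\infty$. In that case*
$$a(M_n/\sigma-2a)-\log\mathcal Z_n-\log\mathcal E_n$$
*converges in law to a standard Gumbel variable.*

**Comments.** No regularity of the norm is assumed. The condition holds whenever $N$ has infinitely many maximizers on the sphere. An example is the operator norm of a matrix with at least two i.i.d. normal entries. For $U=0$ we recover the centering of [14], as corrected in [10].

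*Proof.* Take $\sigma=1$, put $V=x+y$, and consider levels $u=2a+\tau/a$ with $|\tau|\le\log^2a$.

Since $N(\omega)\ge\langle\omega,\omega_0\rangle$ for a maximizer $\omega_0$, we have $c\le\mathcal Z_n\le Ca^{d-1}$. It follows that $\log\mathcal Z_n\le\mathcal E_n=O(\log a)$. The region $|V|>2a+a^{-1/2}$ contributes $O(a^Ce^{-\sqrt a})$ to the expectations below, and we discard it.

Given $V/|V|=\omega$, an edge means $|V|>u/N(\omega)=2a+(\tau+U(\omega)+o(1))/a$, and the mean excess is $O(1/a)$. The chi-square tail therefore gives
$$\mu\sim\sqrt\pi\,a\,\mathcal Z_ne^{-\tau},\tag{5.1}$$
and, for $\tau\ge0$,
$$\mathbb E[(|V|-2a)_+\mid N(V)>u]\sim\big(\tau-\log\mathcal Z_n+\mathcal E_n+O(1)\big)/a.\tag{5.2}$$
By (5.1) with $\tau=0$ and $a_{n+1}-a_n=o(1/a_n)$, the condition of the theorem is equivalent to $\mathcal Z_n\to\infty$.

Assume $\mu=o(a)$. We bound $\Lambda(1)$ from both sides. If $(x,y)$ is an edge, convexity shows that $\{y':N(x+y')>u\}$ contains a half-space containing $y$. Thus $\deg(x)\ge n\bar\Phi(|y|)$, and every edge counted by $\Lambda(1)$ has $|x|,|y|\ge a$.

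Conversely, consider the edges with $\langle x,y\rangle\ge a\max(|x|,|y|)$. For a given $x$, these $y$ have measure at most $1/n$. So the expected number of such edges not counted by $\Lambda(1)$ is at most $m(1)=o(1)$.

Write $x=\alpha\omega+P$ and $y=\alpha'\omega-P$ with $P\perp\omega$. Given $V$, we have $\alpha+\alpha'=|V|$, and $\alpha$ is normal with mean $|V|/2$ and variance $\frac12$. The vector $P$ is independent of $\alpha$, with $\mathbb E|P|^2=(d-1)/2$. The first condition above implies $|\alpha|,|\alpha'|\ge a-|P|^2/a$. The second is implied by $\alpha,\alpha'\ge a+2|P|^2/a$. Both conditional probabilities therefore equal $(1+o(1))(|V|-2a)_+/\sqrt\pi+O(1/a)$. With (5.1) and (5.2), we conclude that
$$\Lambda(1)=(1+o(1))\,\mathcal Z_n\mathcal E_ne^{-\tau}+o(1)\qquad\text{whenever }\mathcal Z_ne^{-\tau}\to0.\tag{5.3}$$
If $\mathcal Z_n\to\infty$, take $\tau=\log\mathcal Z_n+\log\mathcal E_n+z$ and apply Lemma 3.2.

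Conversely, suppose there is a Gumbel limit. At the median, $\frac12\le\mu=o(a)$ and $\Lambda(1)\to\log2$, by Theorem 3.5. Then (5.1) and (5.3) force $\mathcal E_n\to\infty$. Replacing $n$ by $n^5$ multiplies $U$ by a factor tending to $5$. So if $\mathcal Z_n$ were bounded along a subsequence, $\mathcal E_{n^5}$ would be bounded along it, a contradiction. ∎

## 6 Further generalizations

Two questions are left open. For a general norm, Theorem 3.5 gives the form of the subsequential limits in the localized regime. It does not say which arrays $\xi_l$ occur, or when the whole sequence converges.

Also, our proofs use the independence of $X_1-X_2$ and $X_1+X_2$. They do not cover the non-Gaussian radial laws of [3, 11] or the non-Gaussian coordinates of [7, 8].

## 7 Proof of the lemmas

*Proof of Lemma 2.2.* (a) By (G1), $w(Z)$ is stochastically smaller than $s+(k-G)_+$. Hence
$$\int\bar\Phi(w)\,d\gamma\ge\int_0^1\bar\Phi(s+r)\varphi(k-r)\,dr .$$
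For $0\le r\le1$, we have $\bar\Phi(s+r)\ge e^{-r(s+2)}\bar\Phi(s)$ and $\varphi(k-r)\ge e^{kr-1/2}k\bar\Phi(k)$.

(b) By (G1), $\gamma(w<s-r)\le\bar\Phi(k+r)$ for $r\ge0$. The integral is thus at most $\mathbb E[\bar\Phi(s+k-G);G>k]\le\bar\Phi((s+k)/\sqrt2)$. ∎

For fixed $\delta,m_0>0$, apply this lemma with $n\bar\Phi(s)=\delta$ and $n\bar\Phi(k)=m_0$. For large $n$ and an absolute constant $c>0$,
$$m(\delta)\ge m_0\ \Longrightarrow\ \mu\ge c\,a\delta m_0,\tag{7.1}$$
$$m(\delta)\le m_0\ \Longrightarrow\ \mu\le\Lambda(\delta)+(\sqrt\pi+o(1))\,a\delta m_0.\tag{7.2}$$

*Proof of Lemma 3.2.* By (7.1), $m(\delta)\to0$. For $\delta<M$,
$$0\le\Lambda(M)-\Lambda(\delta)\le Mm(\delta),\qquad\mathbb P(K\ne K(\delta))\le m(\delta).$$
Write $K(\delta)=\sum_\alpha1_\alpha$, the sum being over pairs of indices. By the Chen–Stein bound for dissociated indicators [1, Theorem 2.N], its total variation distance to the Poisson law with the same mean is at most
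$$\Lambda(\delta)^{-1}\Big(\sum_{\alpha\cap\alpha'\ne\emptyset}\mathbb E1_\alpha\,\mathbb E1_{\alpha'}+\sum_{|\alpha\cap\alpha'|=1}\mathbb E1_\alpha1_{\alpha'}\Big)\le4\delta .$$
Let $\delta\to0$. For $\lfloor kn\rfloor$ points, degrees are multiplied by $k+o(1)$ and the number of pairs by $k^2+o(1)$. ∎

*Proof of Lemma 3.3.* By (3.1), $\mathbb P(K=0)\le(1+2\delta)/\Lambda(\delta)$, so $\Lambda(\delta)=O(1)$.

Look for a point with $\deg>M$ in the first half of the sample, and for a neighbor of it in the second half. This gives $\mathbb P(K=0)\le e^{-m(M)/3}+e^{-M/3}$. So $m(M)\le M$ for some fixed $M$ and all large $n$, and (7.2) yields $\mu=O(a)$.

If $\mu/a\to\kappa>0$, the bounds on $\delta m(\delta)$ follow from (7.1) and (7.2). Put $T=n\,\mathbb E[\deg(Z);\,1/M<\deg(Z)\le M]$. Integration by parts gives
$$T=M^{-1}m(1/M)-Mm(M)+\int_{1/M}^Mm(\delta)\,d\delta\asymp\log M$$
for large $M$ and then large $n$. It remains to note that
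$$\tfrac{n-1}{2n}\big(T-m(1/M)\,m(M)\big)\le\Lambda(M)\le\Lambda(1)+T.\qquad∎$$

*Proof of Lemma 3.6.* Given $\varepsilon>0$, choose a projection $\Pi$ on finitely many coordinates such that $N(z-\Pi z)\le\varepsilon|z|$. This is possible because the series for $X$ converges in $L^2$. With probability tending to one, every sample point satisfies
$$|\Pi z|\le(1+\varepsilon)a,\qquad N(z-\Pi z)\le2\varepsilon a .$$
Projecting on a functional of nearly maximal variance also gives $M_n\ge(2-\varepsilon)a$. So $M_n/a\in[2-\varepsilon,2+6\varepsilon]$. Both ends of the diameter then lie in the set $\mathcal R$ defined by the two displayed bounds and $|\Pi z|\ge(1-6\varepsilon)a$.

Put $s=\log k-\eta$ and $Tz=z+sa^{-2}\Pi z$. On $\mathcal R$ we have $(|\Pi Tz|^2-|\Pi z|^2)/2=s+O(\varepsilon)+o(1)$, and the Jacobian of $T$ tends to one. For small $\varepsilon$, the image of $\gamma|_{\mathcal R}$ under $T$ is therefore at most $ke^{-\eta/2}\gamma$.

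With probability tending to one, the sample can be included in a Poisson process of intensity $e^{\eta/4}n\gamma$. The image under $T$ of its restriction to $\mathcal R$ can be included in a Poisson process of intensity $e^{-\eta/4}kn\gamma$. With probability tending to one, the latter can be included in a sample of size $n'$. Then
$$M_{n'}\ge(1+sa^{-2})M_n-4|s|\varepsilon/a\ge M_n+(2s-10|s|\varepsilon)/a .$$
Since $\varepsilon$ and $\eta$ are arbitrary, the lemma follows. ∎

*Proof of Lemma 4.3.* We start with a density bound. Let $T=\sum c_k(G_k^2-1)$, with $c_k\ge0$, have variance one and distribution function $F$. Since $\mathbb ET^4\le15$, there is an absolute $\varepsilon_0>0$ such that $F(-2\varepsilon_0)\ge\varepsilon_0$ and $1-F(2\varepsilon_0)\ge\varepsilon_0$. By (G2), $F'/F$ is nonincreasing. Compare it with the slopes of $\log F$ on $[-2\varepsilon_0,-\varepsilon_0]$ and on $[\varepsilon_0,\sqrt{2/\varepsilon_0}]$. This gives absolute constants with
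$$F'\le C\ \text{ on }[-\varepsilon_0,\infty),\qquad F'\ge c\ \text{ on }[-\varepsilon_0,\varepsilon_0].\tag{7.3}$$

Apply (7.3) to $L$ under $\mathbb P^*$. For $|\tau-2\log n|\le\varepsilon_0s/2$,
$$\mathbb P(L>\tau)=\mathbb E^*[e^{-L};L>\tau]\asymp e^{-\tau}/s,\tag{7.4}$$
and the upper bound holds for all larger $\tau$. This proves the first assertion. For the level in the rest of the lemma, it gives
$$\tau=2\log n-\log s-\log\mu+O(1).\tag{7.5}$$

(a) The function $\psi(\tau)=\Phi^{-1}(\mathbb P(L\le\tau))$ is concave, and $\psi(\tau)\to\infty$. By (7.4), for fixed $z$,
$$\psi(\tau)\big(\psi(\tau+z)-\psi(\tau)\big)=\log\frac{\mathbb P(L>\tau)}{\mathbb P(L>\tau+z)}+o(1)=z+O(1),$$
with a limiting bound independent of $z$. Any subsequential limit of the left side is concave, vanishes at zero and stays within a bounded distance of $z$. It therefore equals $z$.

(b) Under $\mathbb P^*$, $\ell$ has mean $\log n-I^*/2$ and standard deviation $s/2$. The first bound follows from (7.3), as in (7.4).

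For the second, $\deg(x)=ne^{\ell(x)}\mathbb E^*[e^{-L};L>\tau\mid x]$. Given $x$, we have $y_k=\rho_kx_k+\sqrt{1+\rho_k}\,\zeta_k$, where $\zeta$ has law $\gamma$. So
$$L=\text{const}+\langle\tilde x,\zeta\rangle+\tfrac12\langle\rho\zeta,\zeta\rangle,\qquad\tilde x_k=\rho_k\sqrt{1+\rho_k}\,x_k .$$
Its derivative in the unit direction of $\tilde x$ exceeds $|\tilde x|/2$, except with probability at most $\bar\Phi(|\tilde x|/2)$. By convexity along lines in this direction, $L$ falls in any given unit interval with probability at most $C/(1+|\tilde x|)$. Since $|\tilde x|\ge|\rho x|$, (7.5) gives the bound.

(c) Let $T_c=\sum c_k(g_k^2-1)$, with real coefficients and $\sum c_k^2=1$. Tilting $\mathbb P^*$ by $e^{\eta T_c}$ multiplies the variance of $g_k$ by $(1-2\eta c_k)^{-1}$. This changes the mean and the standard deviation of $L$ by $O(|\eta|s)$. For $|\eta|$ below an absolute constant, the upper bound in (7.4) therefore persists, and $\mathbb E_\nu e^{\eta T_c}\le C$. In particular $\mathbb E_\nu T_c^2\le C$. Also, $L-\tau$ has an exponential tail under $\nu$, and $S$ keeps its law.

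By (4.2),
$$W-I=(2\ell_0-\tau+I^*-I)-(L-\tau)+\tfrac12\sum\rho_k(g_k^2-1)-\tfrac12\sum\rho_k(S_k^2-1).$$
The first bracket is $O(\log J)$, by (4.3), (7.5) and $\log\mu=\log a+O(\log J)$. The other terms are $O(\sqrt J)$ in $L^2(\nu)$.

Finally, $\rho_k^2(1+v_k)=v_k-\rho_k(2+\rho_k)$, so
$$|\rho D|^2=2L+\sum\big(\log(1+v_k)-\rho_k(2+\rho_k)\big)-\sum\rho_k(2+\rho_k)(g_k^2-1).$$
In $L^1(\nu)$, the three terms are $2a^2+O(\log a)$, $O(I^*)$ and $O(\sqrt J)$. ∎
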